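\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[french,english]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title[A second main theorem in compact Shimura varieties.]{A second main theorem for holomorphic curves in compact Shimura varieties.}
\author{Claude}
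\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the hyperbolic Bloch-Ochiai theorem of Ullmo and Yafaev to a second main theorem with bounded error term. We also show that multiple intersections with a reduced divisor, and intersections with a subvariety of codimension two, are negligible.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous pr\'ecisons le th\'eor\`eme de Bloch-Ochiai hyperbolique d'Ullmo et Yafaev par un second th\'eor\`eme fondamental \`a reste born\'e. Les intersections multiples avec un diviseur r\'eduit et les intersections en codimension deux sont n\'egligeables.
\end{abstract}
\selectlanguage{english}
\tableofcontents

\section{Introduction.}

By the Bloch-Ochiai theorem, an entire curve in an abelian variety is Zariski dense in a translate of an abelian subvariety. Value distribution theory says how often such a curve meets a given subvariety. After work of Siu and Yeung \cite{SY} and of Noguchi, Winkelmann and Yamanoi \cite{NWY}, the following answer was given in \cite{Ya}, in the usual notation of Nevanlinna theory.

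\begin{teo}[Yamanoi] \label{yamanoi}
Let $f \colon \CC \lto A$ be a Zariski dense holomorphic curve in an abelian variety, $L$ an ample line bundle, $D$ a reduced effective divisor and $Z$ a subvariety of codimension at least two. For every $\delta>0$, and for $r$ outside a set of finite measure,
$$
T(r,D) \leq N^{(1)}(r,D) + \delta T(r,L), \qquad N(r,Z) \leq \delta T(r,L).
$$
\end{teo}

Our purpose is to establish the corresponding result for compact Shimura varieties.

We write $H^+$ for the identity component of the real points of a $\QQ$-group $H$. Let $(G,X)$ be a connected Shimura datum with $G$ adjoint and anisotropic over $\QQ$, and let $\Gamma \subset G(\QQ)\cap G^+$ be a torsion free arithmetic group. Then $S=\Gamma\backslash X$ is a smooth projective variety, uniformised by $\pi \colon X \lto S$. Let $X \subset \CC^n \subset X_c$ be the Harish-Chandra realisation inside the compact dual. For special and weakly special subvarieties, see \cite{Mo} and \cite{UYAL}.

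Let $f \colon \CC \lto X_c$ be a non-constant holomorphic map whose image meets $X$, and put
$$
\Omega = f^{-1}(X), \qquad g = \pi\circ f \colon \Omega \lto S.
$$
Ullmo and Yafaev proved (\cite{UY}, Theorem 1.2, for $f$ with values in $\CC^n$) that the components of the Zariski closure of $g(\Omega)$ are weakly special.

We call $f$ \emph{non-degenerate} if $g(\Omega)$ lies in no proper weakly special subvariety. One can always reduce to this case. Indeed, if $g(\Omega)$ lies in a weakly special subvariety $\pi(X')$, then by Baire's theorem and analytic continuation $f$ takes values in the compact dual $\gamma X'_c$ of a translate of $X'$. As $X'_c\cap X=X'$, we may replace $X$ by $\gamma X'$.

Let $d(z)$ be the euclidean distance from $z$ to $\partial\Omega$, which is non-empty by Liouville's theorem. Fix an open disc $B\subset\CC$ and let
$$
\Omega_\eps = \{ z \in \Omega\cap B : d(z) > \eps \}.
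$$
For a divisor $D$ on $S$, let $\omega_D$ be the Chern form of a smooth hermitian metric on $\cO(D)$.

\begin{teo} \label{main_thm}
Assume that $f$ is non-degenerate. Then $g(U)$ is Zariski dense in $S$ for every connected component $U$ of $\Omega$, and the following hold as $\eps\to 0$.
\begin{enumerate}
\item For every reduced effective divisor $D$ on $S$,
$$
|\{ z\in\Omega_\eps : g(z)\in D \}| = \int_{\Omega_\eps} g^*\omega_D + o(1/\eps).
$$
The same formula holds if points are counted with multiplicity. If $D$ is ample and $B$ meets $\partial\Omega$, the integral has exact order $1/\eps$.
\item For every closed subvariety $Z\subset S$ of codimension at least two,
$$
|\{ z\in\Omega_\eps : g(z)\in Z \}| = o(1/\eps).
$$
\end{enumerate}
\end{teo}

The first assertion already contains the theorem of Ullmo and Yafaev: for arbitrary $f$, all the $g(U)$ have the same Zariski closure, and it is weakly special.

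To state the result in Nevanlinna's form, we weight each point by its distance to the boundary, as one does in the unit disc. For $\theta\in C_c^\infty(\CC)$, let
$$
N(\eps,D) = \sum_{z\in\Omega,\ d(z)>\eps} \theta(z)\, d(z)\, {\rm ord}_z(g^*D), \qquad
T(\eps,D) = \int_{\Omega\cap\{d>\eps\}} \theta\cdot d\cdot g^*\omega_D .
$$
Define $N^{(1)}(\eps,D)$ in the same way, with multiplicities truncated to $1$.

\begin{teo} \label{smt}
Assume that $f$ is non-degenerate. There is a closed discrete set $E\subset\partial\Omega$, depending only on $f$, such that for every $\theta\in C_c^\infty(\CC\setminus E)$ and every reduced effective divisor $D$,
$$
N(\eps,D) = T(\eps,D) + O(1), \qquad N^{(1)}(\eps,D) = T(\eps,D) + o(\log(1/\eps)).
$$
\end{teo}

When $D$ is ample and $\theta\geq0$ is not identically zero on $\partial\Omega$, the function $T$ has order $\log(1/\eps)$. It is only defined up to $O(1)$, since it depends on the metric, so the first error term is the best one can ask for. In contrast with theorem \ref{yamanoi}, there are no exceptional values of $\eps$, and theorem \ref{main_thm} controls the unintegrated counting functions. We do not know whether the error term for $N^{(1)}$ is bounded as well. The statements do not extend as they stand to compactifications of non-compact Shimura varieties: in a modular curve, $g$ never meets the cusps.

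Giacomini \cite{G1}, \cite{G2} extended the description of the Zariski closure to non-compact and to mixed Shimura varieties. Ratner's theorems were used to describe topological closures by Ullmo and Yafaev \cite{UYflows} for totally geodesic subvarieties of $X$, and by Labourie and Mozes \cite{LM} for analytic subvarieties crossing the boundary of the ball. Eterovi\'c and Zhao \cite{EZ} study when the image of a totally geodesic subvariety meets an algebraic subvariety. Our results concern the number and the multiplicities of the intersections. Note that $g(\Omega)$ need not be dense in the usual topology, as $f(z)=(z,cz)$ with $c$ small shows in a product of two curves.

We do not use the theorem of \cite{UY}. We do use the hyperbolic Ax-Lindemann theorem of \cite{UYAL}, in the following form.

\begin{teo} \label{ax_lin}
If $Y$ is an irreducible component of the intersection of $X$ with an algebraic subvariety of $X_c$, then $\pi(Y)$ has weakly special Zariski closure.
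\end{teo}

Here is the plan of the proof. Near $\partial\Omega$ the curve is approximated by totally geodesic discs, a phenomenon discovered by Chan and Mok \cite{CM}. In section \ref{prem} we prove the form of this that we need, and reduce our theorems to two local statements. In section \ref{avoid} we show that $g$ is rarely close to a given divisor, with a polynomial bound. This gives the bounded error term. In section \ref{hecke} we treat tangencies and codimension two for the translates of a geodesic disc by a $\QQ$-subgroup. Their union may be a thin subset of $X$, so Sard's theorem does not suffice. We construct instead an automorphic form vanishing to high order along many Hecke translates of the subvariety. In section \ref{ratner}, Ratner's theorem transfers the conclusion from discs to $g$. Sections \ref{avoid} and \ref{ratner} use the linearisation method of Dani and Margulis \cite{DM}, in the manner of Shah's work on expanding curves \cite{Sh2}.

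\section{Preliminaries.} \label{prem}

From now on $f$ is non-degenerate. Our statements are unchanged by a finite \'etale cover of $S$, so we assume that $\Gamma$ is a product of arithmetic subgroups of the $\QQ$-simple factors of $G$. A decomposition $S=S_1\times S_2$ always means one coming from a decomposition $G=G_1\times G_2$ over $\QQ$. There are countably many special subvarieties. A weakly special subvariety contained in no proper special subvariety is a fibre $S_1\times\{b\}$, where $S_2$ may be a point.

We fix an invariant K\"ahler metric on $X$ and a $\Gamma$-stable lattice $\fg_\ZZ$ in the rational Lie algebra $\fg$ of $G$. The letters $C,c,\alpha,y_0$ denote positive constants which may change from line to line, and $|J|$ is the Lebesgue measure of a subset $J$ of a line. For subanalytic sets, curve selection and the \L ojasiewicz inequality, see \cite{BM}.

\subsection{Charts and geodesic discs.}

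The group $G^+$ has finitely many orbits in $\partial X$, and they are semi-algebraic. A \emph{chart} is an injective holomorphic map $\tau \colon \{|z|<4\}\lto\CC$ such that $f\circ\tau$ sends the upper half-disc into $X$ and the interval $(-4,4)$ into a single orbit in $\partial X$.

\begin{lem} \label{charts}
There is a closed discrete set $E\subset\partial\Omega$ such that every point of $\partial\Omega\setminus E$ is the centre of a chart for which $\tau^{-1}(\Omega)$ is the upper half-disc. Such points are dense in $\partial\Omega$, and the boundary of each component of $\Omega$ contains one.
\end{lem}

\begin{proof}
Let $z_0\in\partial\Omega$. As $X$ is convex, some linear form $\lambda$ satisfies ${\rm Re}\,\lambda<{\rm Re}\,\lambda(f(z_0))$ on $X$. By the maximum principle, $\Omega$ is dense in no disc centred at $z_0$. Such a disc therefore contains uncountably many points of $\partial\Omega$, and also of $\partial U$ if $z_0$ lies on the boundary of the component $U$. By semi-analytic stratification, outside a closed discrete set $\partial\Omega$ is locally a real analytic arc mapped into one orbit. By the above, $\Omega$ occupies exactly one side of this arc.
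\end{proof}

When a chart is fixed, we write $f$, $g$ for $f\circ\tau$, $g\circ\tau$, we put $z=x+iy$ and we let $I=[-1,1]$. Let $\HH$ be the upper half-plane.

We recall the partial Cayley transform attached to an orbit in $\partial X$ (see \cite{WK}, or \cite{Loos}, \S 10). There are affine coordinates $(z_1,z_2,z_3)\in\CC^{n_1}\times\CC^{n_2}\times\CC^{n_3}$ on an open subset of $X_c$ containing $X$, with origin in the given orbit, an open convex cone $\cC\subset\RR^{n_1}$ containing no line, a vector $e\in\cC$ and a morphism $\rho \colon \SL_2(\RR)\lto G^+$, with the following properties.
\begin{itemize}
\item On $X$ we have $\im z_1\in\cC$. A subgroup of $G^+$ acts by block diagonal linear maps, transitively on $\cC$.
\item The map $\varphi(w)=(we,0,0)$ is a $\rho$-equivariant embedding of $\HH$ in $X$.
\item The element $a_y=\rho({\rm diag}(y^{1/2},y^{-1/2}))$ acts by $(yz_1,y^{1/2}z_2,z_3)$. The eigenvalues of $\Ad(a_y)$ are among the $y^{j/2}$ with $|j|\leq2$. The eigenspace with $j=2$ generates the translations of $z_1$ by $\RR^{n_1}$, and $u_t=\rho\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ is the translation by $te$.
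\end{itemize}
We put $o=\varphi(i)$ and let $K_o$ be its stabiliser. For $h\in\Gamma\backslash G^+$, we call $g_h=\pi\circ h\varphi \colon \HH\lto S$ a \emph{disc}.

\begin{lem} \label{rescale}
In a chart, there is a real analytic map $k \colon (-4,4)\lto G^+$ such that, with $p(x,y)=k(x)a_y$, the family
$$
f_{x,\eta}(w)=p(x,\eta^2)^{-1}f(x+\eta^2w)
$$
extends analytically to $\eta=0$, with $f_{x,0}=\varphi$. Moreover, for each $t$, we have $p(x,y)^{-1}p(x+ty,y)\to u_t$ as $y\to0$, uniformly on $I$.
\end{lem}

\begin{proof}
An analytic path in a homogeneous space lifts analytically to the group, so we can choose $k$ with $k(x)\cdot0=f(x)$. Write $k(x)^{-1}f(x+z)=(z_1(z),z_2(z),z_3(z))$. Let $\lambda\neq0$ be a real linear form which is non-negative on $\cC$. Then $\lambda(z_1(z))$ vanishes at $0$ and has positive imaginary part for $\im z>0$. Its derivative at $0$ is therefore real and positive. Hence $z_1'(0)\in\cC$, and after modifying $k$ we may assume that $z_1'(0)=e$ for all $x$. The first assertion now follows from
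$$
f_{x,\eta}(w)=\big(\eta^{-2}z_1(\eta^2w),\ \eta^{-1}z_2(\eta^2w),\ z_3(\eta^2w)\big).
$$
Next, write $k(x)^{-1}k(x+ty)=\exp(ty\,\xi(x)+O(y^2))$. After conjugation by $a_y^{-1}$, only the component of $t\xi(x)$ with $j=2$ survives in the limit. For $\xi(x)$, this component is the $z_1$-coordinate of its vector field at the origin, which is $z_1'(0)=e$.
\end{proof}

In particular, uniformly for $x\in I$ and $w$ in a compact subset of $\HH$,
\begin{equation} \label{close}
\dist\big(f(x+yw),\,p(x,y)\varphi(w)\big)=O(\sqrt y).
\end{equation}

\subsection{Analytic families.}

The next lemma is of a well known type (compare \cite{RY}).

\begin{lem} \label{family}
Let $\Lambda$ be a compact subanalytic set and $O\subset\CC$ a connected open set. Let $F_\lambda(w)$ be real analytic near $\Lambda\times O$ and holomorphic in $w$. For each compact $Q\subset O$ there is a constant $C$ such that, for every $\lambda$, some polynomial $P_\lambda$ of degree at most $C$ satisfies $C^{-1}|P_\lambda|\leq|F_\lambda|\leq C|P_\lambda|$ on $Q$.
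\end{lem}

\begin{proof}
We may ignore the $\lambda$ with $F_\lambda=0$. Fix a closed disc $Q_0\subset O$, and let $Q_1\supset Q_0$ be a compact semi-algebraic subset of $O$. The ratio $\sup_{Q_0}|F_\lambda|/\sup_{Q_1}|F_\lambda|$ is subanalytic in $\lambda$. If its infimum were zero, it would tend to zero along an analytic arc $\lambda(t)$. This is impossible, because $F_{\lambda(t)}=t^m(F^*+O(t))$ for some $m$ and some non-zero holomorphic $F^*$. The functions $F_\lambda/\sup_{Q_0}|F_\lambda|$ thus form a normal family with no zero limit. By Hurwitz's theorem the conclusion holds along every convergent sequence of them, and hence it holds uniformly.
\end{proof}

Consequently the non-zero $F_\lambda$ have a bounded number of zeros in $Q$, and the $\log|F_\lambda|$ are bounded in $L^1(Q)$ modulo constants. Also, $\sup_Q|F_\lambda|$ is at most a constant times the supremum on any fixed segment in $Q$. Finally, the Remez inequality for polynomials gives, for all segments $J\subset Q$ and all $\delta>0$,
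\begin{equation} \label{remez}
|\{w\in J : |F_\lambda(w)|<\delta\sup_J|F_\lambda|\}|\leq C\delta^\alpha|J|.
\end{equation}

We use this in two situations. First, let $s$ be a section of a line bundle on $S$. The bundle becomes trivial on $X$ and $\Gamma\backslash G^+$ is compact. So, for $O$ relatively compact in $\HH$, the lemma applies to the functions $s(\pi(hf_{x,\eta}(w)))$ with $x\in I$ and $\eta$ small. These include $s\circ g_h$ and $s(g(x+yw))$.

Second, it applies to the unit sphere of a finite dimensional space of analytic functions on $I$. Let $v$ be a vector in a fixed representation of $G$ and $R$ a linear map to a euclidean space. Then $\|R\,p(x,y)^{-1}v\|^2$ is a linear combination of products of two matrix coefficients of $k(x)^{-1}$. So (\ref{remez}) holds for $x\mapsto\|R\,p(x,y)^{-1}v\|$ and $J\subset I$, with constants independent of $R$, $v$ and $y$.

\subsection{Reduction to local statements.}

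We will prove the following two theorems in any chart.

\begin{teo} \label{tail}
Let $s$ be a non-zero holomorphic section of a hermitian line bundle on $S$. There are $C,\alpha,y_0$ such that for all $\delta>0$ and $0<y<y_0$,
$$
|\{x\in I : \|s(g(x+iy))\|<\delta\}|\leq C\delta^\alpha.
$$
\end{teo}

By lemma \ref{charts}, this implies that each $g(U)$ is Zariski dense. For $D$ and $Z$ as in theorem \ref{main_thm}, we can then consider the following measures on $\Omega$:
$$
\nu_1=g^*D-g^*\omega_D,\qquad \nu_2=g^*D-(g^*D)_{red},\qquad \nu_3=\sum_{g(z)\in Z}\delta_z.
$$

\begin{teo} \label{local}
Let $\nu$ be one of these measures, $J\subset I$ a closed interval and $\chi\in C_c^\infty(\HH)$. Then
$$
\lim_{y\to0}\int_J\int\chi\Big(\frac{z-x}{y}\Big)\,d\nu(z)\,dx=0.
$$
\end{teo}

To deduce the main theorems we need a crude upper bound.

\begin{lem} \label{crude}
For $z$ in a bounded subset of $\Omega$, the measures $g^*D$, $|g^*\omega_D|$ and $\nu_3$ give bounded mass to the disc of centre $z$ and radius $d(z)/2$. They give mass $O(1/\eps)$ to $\Omega_\eps$. For small $r$, they give mass $O(r/\eps)$ to the part of $\Omega_\eps$ within distance $r$ of a given point of $\partial\Omega$.
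\end{lem}

\begin{proof}
Consider the maps $w\mapsto hf(z+d(z)w)$ on $|w|<3/4$, where $h\in G^+$ sends $f(z)$ into a fixed compact semi-algebraic subset of $X$ which surjects onto $S$. By the Schwarz lemma they have bounded derivatives and take values in a fixed compact subset of $X$. This settles the case of $|g^*\omega_D|$. Composing with an equation of $\pi^{-1}(D)$, we get a family of holomorphic functions $F$ definable in $\RR_{an}$. By o-minimality, the number of solutions of $F=a$ is uniformly bounded for non-constant $F$. Taking $a$ small and generic bounds the number of zeros with multiplicity. This settles $g^*D$, and also $\nu_3$ because $Z$ lies in a divisor.

Since $\partial\Omega$ is a semi-analytic curve, the part of $\Omega\cap B$ where $t\leq d\leq2t$ is covered by $O(1/t)$ of our discs. Within distance $r$ of a given boundary point, $O(r/t)$ of them suffice. We sum over dyadic $t\geq\eps$.
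\end{proof}

In a chart given by lemma \ref{charts} we have $d=y\,d_1$ near the real axis, where $d_1$ is smooth and $d_1(x)=|\tau'(x)|$.

\begin{proof}[Proof of theorem \ref{main_thm}]
We must show that $\eps\nu(\Omega_\eps)\to0$ for each of the three measures. With finitely many exceptions, a point of $\partial\Omega\cap\ol B$ is the centre of a chart as in lemma \ref{charts} whose upper half is contained in $B$ or disjoint from $B$. By lemma \ref{crude}, small neighbourhoods of the exceptions contribute arbitrarily little. Using a partition of unity, it is enough to show that $\eps\int_{d>\eps}\theta\,d\nu\to0$ for $\theta$ continuous with compact support in the unit disc of such a chart.

Let $\nu^\eps$ be $\eps$ times the image of $\nu$ under $x+iy\mapsto(x,t)=(x,y/\eps)$. By lemma \ref{crude}, these measures are locally uniformly bounded on $(-1,1)\times(0,\infty)$, and the region $t>M$ contributes $O(1/M)$ to our integral. In theorem \ref{local} take $y=\eps$ and $\chi(a+it)=\chi_0(a)\chi_1(t)$ with $\int\chi_0=1$. The double integral is then $\nu^\eps(1_J\otimes\chi_1)+O(\eps)$. Hence $\nu^\eps\to0$ vaguely.

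Each $\nu^\eps$ is a positive measure plus a measure of density $O(t^{-2})$, so every vague limit of $|\nu^\eps|$ is absolutely continuous. The condition $d>\eps$ reads $t|\tau'(x)|>1+o(1)$, and the curve $t|\tau'(x)|=1$ has measure zero. The required convergence follows.

If $D$ is ample, we may compute the order of the integral with a positive $\omega_D$, by the formula just proved. Lemma \ref{rescale} then gives $g^*\omega_D\geq c\,y^{-2}dx\,dy$ for small $y$, in a chart contained in $B$. The upper bound is in lemma \ref{crude}.
\end{proof}

\begin{proof}[Proof of theorem \ref{smt}]
By a partition of unity, we may assume that $\theta$ is supported very near the centre of a chart as in lemma \ref{charts}. Let $s$ be an equation of $D$, and put $u=\log\|s\circ g\|$ and $\theta_1=\theta d_1$. By theorem \ref{tail}, the proximity function $\int_I|u(x+iy)|\,dx$ is bounded for $0<y<y_0$. Lemma \ref{crude} and the Poincar\'e-Lelong formula give
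$$
N-T=\int\theta_1\,(y-\eps)^+\,d\nu_1+O(1)=\frac1{2\pi}\int u\,\Delta\big(\theta_1(y-\eps)^+\big)+O(1).
$$
The Laplacian here is the measure $\theta_1dx$ on the line $y=\eps$ plus a uniformly bounded function. So $N-T=O(1)$. Finally $\nu_2(\Omega_t)=o(1/t)$ for every $B$, and summing over dyadic $t\geq\eps$ gives $N-N^{(1)}=o(\log(1/\eps))$.
\end{proof}

\section{Avoiding subvarieties.} \label{avoid}

This section contains the proof of theorem \ref{tail}. A chart is fixed throughout.

\subsection{Special subvarieties.}

Every representation $V$ of $G(\RR)$ is given a $K_o$-invariant euclidean norm for which the transvections at $o$ act by symmetric matrices.

\begin{lem} \label{linear}
Let $J\subset I$ be an interval of positive length. There are $C,y_0$ such that for all $v\in V$ and $0<y<y_0$,
$$
\|v\|\leq C\sup_{x\in J}\|p(x,y)^{-1}v\|.
$$
\end{lem}

\begin{proof}
Let $v\neq0$. Along a unit speed geodesic, the function $ho\mapsto\log\|h^{-1}v\|$ on $X$ has the form $\frac12\log\sum c_je^{\lambda_jt}$, with $c_j\geq0$ and $\lambda_j$ bounded. It is thus Lipschitz, uniformly in $v$. It is also convex, hence plurisubharmonic. Its composition $m$ with $f$ is subharmonic.

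Consider the upper half-disc with diameter $J+iy$, and the point $z_y$ at height $|J|/4$ above its centre. By the Schwarz lemma, on this half-disc
$$
m(z)\leq m(z_y)+C+C|\log\im z|.
$$
On the circular part of the boundary, $|\log\im z|$ has bounded integral against the harmonic measure at $z_y$. The diameter has harmonic measure $\beta>0$, independent of $y$. Therefore
$$
m(z_y)\leq\beta\sup_{x\in J}m(x+iy)+(1-\beta)m(z_y)+C,
$$
that is, $m(z_y)\leq\sup_Jm(x+iy)+C/\beta$. As $f(z_y)$ stays in a compact subset of $X$, the lemma follows from (\ref{close}).
\end{proof}

\begin{prop} \label{special}
Let $Y\neq S$ be a special subvariety. There are $C,\alpha,y_0$ such that for all $\delta>0$ and $0<y<y_0$,
$$
|\{x\in I : \dist(\pi(p(x,y)o),Y)<\delta\}|\leq C\delta^\alpha.
$$
\end{prop}

\begin{proof}
Write $Y=\pi(X')$, where $X'$ is the $H^+$-orbit given by a Shimura subdatum with group $H\subset G$. Let $v\in\bigwedge^{\dim H}\fg_\ZZ$ span the top exterior power of ${\rm Lie}(H)$. It is fixed by $H^+$, as $H$ is reductive. For $q\in X$, let $j_q\in\fg_\RR$ be the generator of the circle action which defines the Hodge structure at $q$. The function
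$$
\psi(ho)=\|j_o\wedge h^{-1}v\|
$$
on $X$ is $H^+$-invariant, and it vanishes at $q$ if and only if $j_q\in{\rm Lie}(H)_\RR$. This holds for $q\in X'$. Conversely, if it holds, the geodesic symmetry at $q$ preserves the convex set $X'$, so $q\in X'$. By homogeneity and the \L ojasiewicz inequality, there is $A>0$ such that on the $1$-neighbourhood of $X'$
\begin{equation} \label{loj}
c\,\dist(ho,X')^A\leq\psi(ho)\leq C\,\dist(ho,X'),\qquad\|h^{-1}v\|\leq C.
\end{equation}
The set $\Gamma v$ lies in a lattice, $\gamma v$ determines $\gamma X'$, and $S$ is compact. So the number of translates $\gamma X'$ within distance $1$ of a point of $X$ is uniformly bounded.

We claim that there is $r\in(0,1)$ such that $\sup_{x\in I}\dist(p(x,y)o,\gamma X')\geq r$ for all $\gamma\in\Gamma$ and all small $y$. Otherwise the supremum tends to $0$ along a sequence $(\gamma_m,y_m)$ with $y_m\to0$. By (\ref{loj}) and lemma \ref{linear}, the vectors $\gamma_mv$ are bounded, so we may assume that $\gamma_mX'=\gamma X'$ is constant. The euclidean distance on the bounded domain $X$ is at most a multiple of the invariant one, so (\ref{close}) gives $f(I)\subset\gamma X'_c$. Then all of $f$ takes values in $\gamma X'_c$, contrary to non-degeneracy.

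For each translate $\gamma X'$, consider the components $J$ of the set of $x\in I$ with $\dist(p(x,y)o,\gamma X')<r$. By the claim, this distance equals $r$ at an endpoint of $J$. Thus $\|j_o\wedge p(x,y)^{-1}\gamma v\|$ has supremum at least $cr^A$ on $J$. By (\ref{remez}) and (\ref{loj}), the distance is less than $\delta$ on a subset of $J$ of measure at most $C\delta^\alpha|J|$. The intervals $J$, taken over all translates, have bounded overlap. Summing proves the result for $\delta<r$, which is enough.
\end{proof}

\subsection{End of proof of theorem \ref{tail}.}

Let $\Sigma\subset\Gamma\backslash G^+$ be the set of $h$ with $s\circ g_h=0$. It is compact and real analytic. Indeed, in a trivialisation it is the zero set of $h\mapsto\int_{-1}^1|s(g_h(t+i))|^2dt$. The next lemma is a weak form of a finiteness theorem of Ullmo \cite{U}.

\begin{lem} \label{finite}
The points $\pi(ho)$ with $h\in\Sigma$ lie in a finite union $Y^*$ of subvarieties of two kinds: proper special subvarieties, and products $S_1\times D_2$, where $S=S_1\times S_2$ has factors of positive dimension and $D_2$ is a divisor in $S_2$.
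\end{lem}

\begin{proof}
For $h\in\Sigma$, theorem \ref{ax_lin} shows that $g_h(\HH)$ lies in a positive dimensional weakly special subvariety on which $s$ vanishes. This subvariety is contained in a proper special subvariety or is a fibre $S_1\times\{b\}$. For each decomposition, the $b$ such that $s$ vanishes on $S_1\times\{b\}$ lie in a divisor $D_2$. So countably many subvarieties $Y_j$ of the two kinds suffice. Now $\Sigma$ is a finite union of connected analytic manifolds. By Baire's theorem, each of them is contained in one of the closed analytic sets $\{h:\pi(ho)\in Y_j\}$.
\end{proof}

We argue by induction on $\dim S$. Put
$$
M(x,y)=\sup_{|t|\leq1}\|s(g(x+ty+iy))\|.
$$
Suppose that $M(x,y)<\delta$, with $\delta$ and $y$ small. By (\ref{close}) and the \L ojasiewicz inequality, $\Gamma p(x,y)$ is within $C(\delta+y)^\alpha$ of $\Sigma$. (If $\Sigma$ is empty, this situation does not occur.) So $\pi(p(x,y)o)$ and $g(x+iy)$ are within $C(\delta+y)^\alpha$ of a member of $Y^*$. Proposition \ref{special} bounds the measure of such $x$ for members of the first kind.

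For a member $S_1\times D_2$, let $s_2$ be an equation of $D_2$, and let $f_2$, $g_2$ be the projections of $f$, $g$ to the second factor. Then $\|s_2(g_2(x+iy))\|\leq C(\delta+y)^\alpha$, and $f_2$ is non-degenerate. We check that $s_2\circ g_2$ satisfies the estimate of theorem \ref{tail}. If $f_2$ sends $(-4,4)$ into $\partial X_2$, our chart is a chart for $f_2$, and this is the induction hypothesis. Otherwise $f_2$ sends $(-4,4)$ into $X_2$, and $s_2\circ g_2$ is holomorphic near $I$. It is not identically zero, since by induction $g_2$ is Zariski dense on each component of its domain. It is then comparable to a non-zero polynomial near $I$, and the estimate is clear. We have shown that
\begin{equation} \label{first}
|\{x\in I:M(x,y)<\delta\}|\leq C(\delta+y)^\alpha.
\end{equation}

In particular $s\circ g$ is not identically zero on the upper half-disc, so $M$ is positive and continuous. Lemma \ref{family} gives $M(x,2y)\leq CM(x,y)$ for small $y$. Iterating, we get $M(x,y)\geq cy^{A}$ for some $A>0$. The set in (\ref{first}) is therefore empty unless $y\leq(\delta/c)^{1/A}$. So, with new constants, its measure is at most $C\delta^\alpha$.

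Finally, cover the set of $x\in I$ with $M(x,y)\geq\sqrt\delta$ by $O(1/y)$ intervals $[x_j-y,x_j+y]$ centred in this set. By (\ref{remez}), the inequality $\|s(g(x+iy))\|<\delta$ holds on a subset of each interval of measure at most $C\delta^{\alpha/2}y$. The rest of $I$ has measure at most $C\delta^{\alpha/2}$. Theorem \ref{tail} follows.

\section{Geodesic discs and Hecke translates.} \label{hecke}

The curve $f$ plays no role in this section. We let $\varphi \colon \HH\lto X$ be any holomorphic embedding which is equivariant for a morphism $\rho \colon \SL_2(\RR)\lto G^+$, and we keep the notation $g_h=\pi\circ h\varphi$.

\begin{teo} \label{discs}
Assume that $\pi(\varphi(\HH))$ is Zariski dense in $S$. Let $L\subset G$ be a connected $\QQ$-subgroup such that $L^+$ contains the image of $\rho$. Let $D$ and $Z$ be as in theorem \ref{main_thm}. Then for almost every $h\in L^+$, the disc $g_h$ does not meet $Z$ and $g_h^*D$ is a reduced divisor.
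\end{teo}

Since $G$ is anisotropic, arithmetic quotients of $L^+$ are compact. By real approximation, $L(\QQ)^+=L(\QQ)\cap L^+$ is dense in $L^+$.

\subsection{The variety of tangent directions.}

Let $\wh X$ be the space of complex tangent lines to $X$, and $\wh\varphi \colon \HH\lto\wh X$ the lift of $\varphi$. The orbit $M=L^+\wh\varphi(i)$ is a connected real analytic manifold. Its image in the projective variety $\Gamma\backslash\wh X$ thus has an irreducible Zariski closure $W_\Gamma$, which surjects onto $S$. This image meets the smooth locus of $W_\Gamma$, so $M$ lies in a unique irreducible component $W$ of the preimage of $W_\Gamma$ in $\wh X$. The use of Hecke translates in the next proof follows \cite{UYflows}, section 2.

\begin{lem} \label{homog}
The set $W$ is stable under $G^+$.
\end{lem}

\begin{proof}
Let $l\in L(\QQ)^+$. The image of $lW$ in $\Gamma\backslash\wh X$ is a component of a Hecke translate of $W_\Gamma$. It is algebraic, has the dimension of $W_\Gamma$ and contains the image of $M$. So it equals $W_\Gamma$, and $lW=W$ by uniqueness. The stabiliser of $W$ is closed, hence contains $L^+$.

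The smooth locus of $W_\Gamma$ dominates $S$, so the image of its fundamental group has finite index in $\Gamma$. The stabiliser therefore contains a subgroup of finite index in $\Gamma$. By the Borel density theorem, its Lie algebra is an ideal of $\fg_\RR$. But the normal closure of $L$ is $G$, for otherwise $\pi(\varphi(\HH))$ would lie in a proper fibre $S_1\times\{b\}$.
\end{proof}

Thus $W_{\Gamma'}=\Gamma'\backslash W$ is an irreducible projective variety for every $\Gamma'$ of finite index in $\Gamma$, and the image of $M$ is Zariski dense in it. By analyticity, almost no $h\wh\varphi$ with $h\in L^+$ lies over a given proper subvariety of $W_{\Gamma'}$.

\begin{prop} \label{codim2}
Let $Y\subset W$ be the preimage of a closed subvariety of $W_\Gamma$ of codimension at least two. For almost every $h\in L^+$, the curve $h\wh\varphi$ does not meet $Y$.
\end{prop}

Let us deduce theorem \ref{discs}. Use Harish-Chandra coordinates centred at $o=\varphi(i)$. In these, the differentials of elements of $G^+$ lie in the complexification of $K_o$, which preserves the fibre $W_o$. So $W=X\times W_o$, and $W_o$ is irreducible. In particular the preimage of $Z$ in $W_\Gamma$ has codimension at least two, which settles the case of $Z$.

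The linear span of $W_o$ is $K_o$-stable. It is therefore the tangent space of $X_a$, for a decomposition $X=X_a\times X_b$ which need not be rational. Each $h\varphi$ lies in a leaf $X_a\times\{{\rm pt}\}$. Let $s$ be an equation of $D$, and $D'$ a component of $D$. If $D'$ is tangent to the leaves at all its smooth points, it is a union of leaves. A disc meeting it is then contained in it, and this happens for almost no $h$. Otherwise, since $D$ is reduced, $ds$ does not vanish identically on the irreducible fibre of $W_\Gamma$ over a general point of $D'$. The tangent lines in $W_\Gamma$ which lie over $D'$ and are killed by $ds$ then form a subvariety of codimension at least two. Almost every $h\wh\varphi$ avoids it, so $s\circ g_h$ has only simple zeros. This proves theorem \ref{discs}, assuming proposition \ref{codim2}.

\subsection{The mean number of zeros.}

Let $\cL$ be a $G^+$-equivariant hermitian line bundle on $\wh X$ which is ample on $\Gamma\backslash\wh X$. For instance, take $\cO(1)$ twisted by a large power of the canonical bundle of $X$. By invariance, $\wh\varphi^*c_1(\cL)$ is a constant $c_0$ times the hyperbolic area form $dA$.

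\begin{lem} \label{mean}
Let $\mu$ be a probability measure on $\Gamma\backslash G^+$ which is invariant under $\rho(\SL_2(\RR))$. Let $s$ be a section of a hermitian line bundle on $S$ with Chern form $\omega$, such that $s\circ g_h\neq0$ for almost all $h$. Then, as measures on $\HH$,
$$
\int{\rm div}(s\circ g_h)\,d\mu(h)=\int g_h^*\omega\,d\mu(h).
$$
The same holds for sections of powers of $\cL$ on $W_\Gamma$, restricted to the curves $h\wh\varphi$.
\end{lem}

\begin{proof}
Let $v_h=\log\|s\circ g_h\|$. For $\chi\in C_c^\infty(\HH)$ with $\int\chi\,dA=0$, put
$$
\Theta(\chi)=\int\Big(\int v_h\,\chi\,dA\Big)d\mu(h).
$$
By lemma \ref{family} the $v_h$ are bounded in $L^1_{loc}$ modulo constants, so $\Theta$ is well defined and continuous. It is $\SL_2(\RR)$-invariant, so $\Theta(\xi\chi)=0$ for every $\xi\in\mathfrak{sl}_2(\RR)$. For an arbitrary test function $\chi$ and $\xi'\in\mathfrak{sl}_2(\RR)$, the function $\xi'\chi$ has integral zero, whence $\Theta(\xi\xi'\chi)=0$. The hyperbolic Laplacian is the Casimir operator, so $\Theta(\Delta\chi)=0$. We conclude by the Poincar\'e-Lelong formula. For sections of powers of $\cL$ the proof is the same, using equivariance and a trivialisation of $\wh\varphi^*\cL$ to apply lemma \ref{family}.
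\end{proof}

\subsection{Proof of proposition \ref{codim2}.}

Let $Y'\subset W$ be the preimage of a proper closed subvariety of some $W_{\Gamma'}$. For $h\in L^+$, let $n_{Y',r}(h)$ be the number of points $w$ with $h\wh\varphi(w)\in Y'$ in the hyperbolic disc of centre $i$ and area $r$. By lemma \ref{family} this function is essentially bounded. By $\SL_2(\RR)$-invariance, its mean over $(\Gamma'\cap L^+)\backslash L^+$ equals $r\cdot\fr(Y')$ for a number $\fr(Y')$, the \emph{frequency} of $Y'$. The frequency does not depend on $\Gamma'$, and $\fr(lY')=\fr(Y')$ for $l\in L(\QQ)^+$. We have to show that $\fr(Y)=0$.

\begin{lem} \label{lower}
For every $m$ there are $l_1,\dots,l_m\in L(\QQ)^+$ such that
$$
\fr(l_1Y\cup\dots\cup l_mY)\geq m\,\fr(Y)-1.
$$
\end{lem}

\begin{proof}
Let $\Gamma_L=\Gamma\cap L^+$. Let $\mathcal H$ be the Hilbert completion of the union of the $L^2(\Gamma_0\backslash L^+)$, where $\Gamma_0$ runs over the normal subgroups of finite index in $\Gamma_L$ and all measures have mass one. The group $L(\QQ)^+$ acts unitarily on $\mathcal H$. The projection of an invariant vector to each $L^2(\Gamma_0\backslash L^+)$ is $\Gamma_L$-invariant, so the vector lies in $L^2(\Gamma_L\backslash L^+)$. Being invariant under a dense subgroup of $L^+$, it is constant.

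The element of least norm in the closed convex hull of the orbit of $n_{Y,r}$ is invariant, so it is the constant $r\,\fr(Y)$. Hence there is a finitely supported probability measure on $L(\QQ)^+$ such that, for independent random elements $l$ and $l'$,
$$
{\mathbb E}\,\langle n_{lY,r},n_{l'Y,r}\rangle\leq r^2(\fr(Y)^2+1).
$$
Since $n_{lY\cap l'Y,r}\leq n_{lY,r}\,n_{l'Y,r}$, the expectation of $\fr(lY\cap l'Y)$ is at most $r(\fr(Y)^2+1)$. Take $r$ small in terms of $m$, and choose $m$ elements independently. For some choice we have $\sum_{i<j}\fr(l_iY\cap l_jY)\leq1$. Inclusion-exclusion gives the lemma.
\end{proof}

We may assume that $Y$ is non-empty, so that $t=\dim W\geq2$. Replacing $\cL$ by a power, we find non-zero sections $s_1,s_2$ of $\cL$ on $W_\Gamma$ which vanish on the image of $Y$ and whose common zeros have codimension two. The constant $c_0$ is now fixed.

\begin{lem} \label{upper}
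Let $q\geq2$ be an integer and $m=q^2$. For all $l_1,\dots,l_m\in L(\QQ)^+$,
$$
\fr(l_1Y\cup\dots\cup l_mY)\leq c_0\,t\,q.
$$
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma\cap\bigcap_il_i\Gamma l_i^{-1}$ and $R_k=H^0(W_{\Gamma'},\cL^k)$. The translates $l_is_1$ and $l_is_2$ belong to $R_1$. We have $\dim R_k\sim ck^t$ for some $c>0$, and the same asymptotic formula holds on the normalisation of $W_{\Gamma'}$. Put $b=tq$ and, for $j$ large,
$$
V_i=(l_is_1)^jR_{(b-1)j}+(l_is_2)^jR_{(b-1)j}\subset R_{bj}.
$$
Take an element lying in both summands and divide it by $(l_is_1)^j(l_is_2)^j$. The quotient is a section of $\cL^{(b-2)j}$ which is regular outside codimension two, hence regular on the normalisation. Therefore
\begin{align*}
{\rm codim}\,V_i&\leq cj^t\big(b^t-2(b-1)^t+(b-2)^t\big)+o(j^t)\\
&\leq cj^t\,t(t-1)b^{t-2}+o(j^t).
\end{align*}
As $m\,t(t-1)<b^2$, the sum of these codimensions is less than $\dim R_{bj}$ for $j$ large. So there is a non-zero section $\sigma\in\bigcap_iV_i$.

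Along almost every $h\wh\varphi$, the section $\sigma$ is not identically zero, and it vanishes to order at least $j$ wherever the curve meets $\bigcup_il_iY$. Lemma \ref{mean}, applied to $\Gamma'$ and the Haar measure of $(\Gamma'\cap L^+)\backslash L^+$, gives $j\,\fr(\bigcup_il_iY)\leq c_0bj$.
\end{proof}

The two lemmas give $q^2\fr(Y)-1\leq c_0tq$ for all $q\geq2$. Hence $\fr(Y)=0$, which proves proposition \ref{codim2}.

\section{Limit measures and application of Ratner's theorem.} \label{ratner}

It remains to prove theorem \ref{local}. We return to a chart, with its maps $\varphi$, $\rho$ and $p$, and fix a closed interval $J\subset I$ of positive length. Consider the images of the normalised Lebesgue measure of $J$ under $x\mapsto\Gamma p(x,y)$. By compactness, it is enough to argue along a sequence $y_m\to0$ for which they converge to a probability measure $\mu$ on $\Gamma\backslash G^+$.

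By lemma \ref{rescale}, $\mu$ is invariant under the $u_t$. By theorem \ref{tail} and (\ref{close}), for every proper closed subvariety $Y$ of $S$,
\begin{equation} \label{null}
\mu(\{h:\pi(ho)\in Y\})=0.
\end{equation}

For $h\in G^+$, let $L_h$ be the smallest $\QQ$-subgroup of $G$ whose real points contain all the $hu_th^{-1}$. We use Ratner's equidistribution theorem \cite{Ra}, with the description of the orbit closure given in \cite{Sh1}, section 3.

\begin{teo}[Ratner]
For every $h\in G^+$, the orbit $(\Gamma hu_t)_{t\geq0}$ is equidistributed for the probability measure $\mu_h$ obtained from the Haar measure of $(\Gamma\cap L_h^+)\backslash L_h^+$ by the map $l\mapsto\Gamma lh$.
\end{teo}

By invariance and dominated convergence, $\mu=\int\mu_h\,d\mu(h)$.

\begin{prop} \label{sl2}
For $\mu$-almost every $h$, the group $L_h^+$ contains $h\rho(\SL_2(\RR))h^{-1}$. In particular $\mu$ is invariant under $\rho(\SL_2(\RR))$.
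\end{prop}

\begin{proof}
For a connected $\QQ$-subgroup $L$, let $v_L\in\bigwedge^{\dim L}\fg_\ZZ$ be a primitive vector spanning the top exterior power of its Lie algebra. Let $\xi$ be the generator of $(u_t)$, and $V^0$ the space of vectors of $\bigwedge\fg_\RR$ fixed by all the $a_y$. It is enough to show that $h^{-1}v_{L_h}\in V^0$ almost everywhere. Indeed, this vector is also fixed by the $u_t$, so it is then fixed by $\rho(\SL_2(\RR))$. The Lie algebra of $h^{-1}L_h^+h$ is then an $\mathfrak{sl}_2$-module containing $\xi$, so it contains the image of $\mathfrak{sl}_2$.

Suppose that this fails. There are countably many $\QQ$-subgroups. So there are a group $L$, with vector $v=v_L$, and a compact set $Q\subset G^+$ with $\mu(\Gamma Q)>0$, such that $L_h=L$ and $h^{-1}v\notin V^0$ for all $h\in Q$. If $h\in Q$ and $\gamma\in\Gamma$ satisfy $\xi\wedge h^{-1}\gamma v=0$, then $L\subset\gamma L\gamma^{-1}$ by minimality, so $\gamma v=\pm v$.

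Let $0<\kappa<1$, and choose $R$ with $\|h^{-1}v\|<\kappa R$ on $Q$. Put
$$
\Phi(w)=\max(\|w\|/R,\ \|\xi\wedge w\|/r).
$$
Only finitely many $v'\in\Gamma v$ satisfy $\|h^{-1}v'\|\leq R$ for some $h$ near $Q$. We can therefore choose $r>0$ and an open neighbourhood $Q'$ of $Q$ such that, for all $h\in Q'$:
\begin{enumerate}
\item[(a)] $\Phi(h^{-1}v)<\kappa$, and $\Phi(h^{-1}v')\geq1$ for $v'\in\Gamma v\setminus\{\pm v\}$;
\item[(b)] the distance from $h^{-1}v$ to $V^0$ is at least some $c>0$.
\end{enumerate}

Let $J_m$ be the set of $x\in J$ with $p(x,y_m)\in\Gamma Q'$. For $x\in J_m$, by (a), there is a vector $v_x\in\Gamma v$, unique up to sign, with $\Phi(p(x,y_m)^{-1}v_x)<1$. This value is in fact less than $\kappa$. Let $J(x)$ be the component containing $x$ of
$$
\{x'\in J:\Phi(p(x',y_m)^{-1}v_x)<1\}.
$$

For large $m$, no $J(x)$ equals $J$. Otherwise, by lemma \ref{linear}, one vector $v'$ would occur as such a $v_x$ for infinitely many $m$. For every $x'\in J$, the vectors $a_{y_m}^{-1}k(x')^{-1}v'$ would be bounded along this subsequence. So $k(x')^{-1}v'$ would have no component in the eigenspaces expanded by $a_{y_m}^{-1}$. Then $p(x',y_m)^{-1}v'$ would approach $V^0$ uniformly on $J$, contrary to (b).

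Hence $\Phi=1$ at an endpoint of $J(x)$. By uniqueness, every $x'\in J_m\cap J(x)$ has $v_{x'}=\pm v_x$ and $J(x')=J(x)$. Apply (\ref{remez}) to whichever term of $\Phi$ equals $1$ at the endpoint. We get $|J_m\cap J(x)|\leq C\kappa^\alpha|J(x)|$, with $C$ and $\alpha$ independent of $\kappa$. Each of the distinct intervals $J(x)$ contains a point lying in no other, so no three of them have a common point. Thus $|J_m|\leq2C\kappa^\alpha|J|$. As $Q'$ is open, it follows that $\mu(\Gamma Q)\leq2C\kappa^\alpha$. Letting $\kappa\to0$ gives a contradiction.
\end{proof}

Call $h$ \emph{good} if $g_h$ does not meet $Z$ and $g_h^*D$ is a reduced divisor.

\begin{lem} \label{good}
For the measure $\mu$, almost every $h$ is good.
\end{lem}

\begin{proof}
For each decomposition $S=S_1\times S_2$, there is a dense Zariski open set of $b\in S_2$ such that, on the fibre $S_1\times\{b\}$, the divisor $D$ restricts to a reduced divisor and $Z$ has codimension at least two. (Either may be empty.) By (\ref{null}), for almost every $h$ the point $\pi(ho)$ lies over all these open sets and in no proper special subvariety.

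Fix such an $h$ which also satisfies proposition \ref{sl2}. By theorem \ref{ax_lin}, the Zariski closure of $g_h(\HH)$ is a fibre $S_1\times\{b\}$, with $b$ as above. The projection of $h\rho h^{-1}$ to $G_2^+$ fixes a point of $X_2$, so it is trivial, and $L_h\subset G_1$. Theorem \ref{discs}, applied to $S_1$, $h\varphi$ and $L_h$, shows that $\mu_h$-almost every point is good. We integrate over $h$.
\end{proof}

Let $\Psi_m(x)=\int\chi((z-x)/y_m)\,d\nu(z)$. By lemma \ref{crude} these functions are uniformly bounded on $J$. For good $h$, put $\Psi(h)=\int\chi\,(g_h^*D-g_h^*\omega_D)$ if $\nu=\nu_1$, and $\Psi(h)=0$ in the other two cases.

Suppose that $\Gamma p(x_m,y_m)$ tends to a good point $h$ along some subsequence. By (\ref{close}), the maps $w\mapsto g(x_m+y_mw)$ converge locally uniformly to $g_h$. On the support of $\chi$ they eventually avoid $Z$. By Hurwitz's theorem, their intersections with $D$ there are eventually simple, and converge to those of $g_h$. Hence $\Psi_m(x_m)\to\Psi(h)$. By lemma \ref{good} and the continuous mapping theorem for a sequence of functions,
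$$
\frac1{|J|}\int_J\Psi_m(x)\,dx\lto\int\Psi\,d\mu.
$$
The right hand side is zero, by proposition \ref{sl2} and lemma \ref{mean}. This proves theorem \ref{local}, and with it theorems \ref{main_thm} and \ref{smt}.

\end{document}
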